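\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\L{{\mathbb L}}
\def\K{{\mathbb K}}
\def\O{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\1{{\bf 1}}
\def\D{\Delta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{str}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\FP}{FP}

\begin{document}

\title[Stringy Chern classes of threefolds]
{Stringy Chern classes of threefolds beyond the log-terminal case}
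\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev's formula for stringy invariants makes sense on every log-resolution
without divisors of log discrepancy zero. Veys asked whether the result is
independent of the resolution when the singularities are worse than
log-terminal. We prove that it is for all normal $\Q$-Gorenstein threefolds,
provided that the resolutions carry a relatively ample exceptional divisor.
This covers all resolutions obtained by blowing up centers of codimension at
least two, and all projective resolutions of a $\Q$-factorial threefold.
Stringy Chern classes therefore extend to this setting, and in arbitrary
dimension they are well defined up to codimension three. An example shows that
the ampleness condition cannot be dropped once the resolutions are allowed
to have quotient singularities.
\end{abstract}

\maketitle

\section*{Introduction}

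The stringy Euler number and $E$-function of Batyrev \cite{Bat1,Bat2}, and the
stringy Chern class of de Fernex, Lupercio, Nevins and Uribe \cite{dFLNU} and
of Aluffi \cite{Alu}, are given by explicit formulas on a resolution of
singularities. For log-terminal singularities these formulas compute
convergent motivic integrals, which explains why the resolution does not
matter. The subject of this paper is what happens when the integrals diverge.

By a {\it pair} $(X,\D)$ we mean a normal complex variety $X$ and a
$\Q$-divisor $\D$, not necessarily effective, such that $K_X+\D$ is
$\Q$-Cartier. Let $f:Y\to X$ be a projective birational morphism with $Y$
normal. We denote by $D=\sum_{i\in J}D_i$ the sum of the $f$-exceptional prime
divisors and of the proper transforms of the components of $\D$. The log
discrepancies $a_i\in\Q$ are defined by
\begin{equation}\label{discr}
K_Y+\sum_{i\in J}(1-a_i)D_i=f^*(K_X+\D).
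\end{equation}
We call $f$ a {\it log-resolution} if $Y$ is smooth and $D$ has simple normal
crossings, and we call it {\it non-resonant} if $a_i\ne0$ for all $i$. For
$I\subseteq J$, let $D_I^0$ be the set of points that lie on $D_i$ precisely
when $i\in I$. On a non-resonant log-resolution one can form the expressions
\begin{equation}\label{formula}
\St(Y):=\sum_{I\subseteq J}[D_I^0]\prod_{i\in I}\frac{\L-1}{\L^{a_i}-1},
\qquad
\Phi(Y):=\sum_{I\subseteq J}\frac{f_*\1_{D_I^0}}{\prod_{i\in I}a_i}.
\end{equation}
The first lies in the Grothendieck ring of varieties over $X$, with scalars
extended as in Section~1. The second is a $\Q$-valued constructible function
on $X$.

Veys asked whether these expressions depend only on the singularities, and not
on $Y$ \cite[Question~I]{Vey}. The question is taken up in
\cite[Remarks~3.3 and~4.2]{dFLNU}, where it is the obstacle to defining
stringy Chern classes beyond the log-terminal case. Veys answered it for
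normal surfaces \cite{Vey2}. His stringy zeta function \cite{Vey3} settles, in
any dimension, the case of resolutions that dominate the relative
log-canonical model. Weak factorization \cite{AKMW} does not apply directly,
since a chain of blow-ups and blow-downs between two non-resonant resolutions
may pass through resonant ones. The difficulty is real: the same formula can
take different values on two crepant birational surface pairs \cite{Vey4}.

We say that $f$ is {\it polarized} if there is an effective $\Q$-Cartier
divisor $H$, supported on $D$, such that $-H$ is $f$-ample. A composition of
blow-ups with centers of codimension at least two is polarized. If $X$ is
$\Q$-factorial, then every projective birational morphism to $X$ is polarized
\cite[Lemma~2.62]{KM}. We also use the following condition on the boundary.
\begin{itemize}
\item[$(*)$] There is an effective Cartier divisor $B$ on $X$ with
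$\Supp B\subseteq\Supp\D$ that contains every component of $\D$ of coefficient
less than $1$.
\end{itemize}
It holds if $\D=0$, if all coefficients of $\D$ exceed $1$, or if $X$ is
$\Q$-factorial.

\begin{thm}\label{main}
Let $(X,\D)$ be a three-dimensional pair satisfying $(*)$. Then $\St(Y)$ and
$\Phi(Y)$ are the same for all polarized non-resonant log-resolutions $Y$ of
$(X,\D)$.
\end{thm}

Thus, whenever such a resolution exists, the pair has a well-defined stringy
$E$-function, stringy Euler number and stringy Chern class
$$
c_{\st}(X,\D):=c(\Phi(Y))\in A_*(X)_\Q,
$$
where $c$ is MacPherson's transformation \cite{Mac}. In higher dimension we
obtain the following consequence.

\begin{cor}\label{codim}
Let $(X,\D)$ be a pair of dimension $n\ge3$ satisfying $(*)$, and let $Y$ and
$Y'$ be polarized non-resonant log-resolutions. Then $\Phi(Y)=\Phi(Y')$
outside a closed subset of codimension at least four. In particular, the
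components of $c(\Phi(Y))$ in $A_k(X)_\Q$ with $k\ge n-3$ do not depend on
$Y$.
\end{cor}

Theorem~\ref{main} follows from a statement about singular models of $X$. To
every non-resonant $V\to X$ such that $V$ is $\Q$-factorial and $(V,D)$ is
divisorial log-terminal (dlt) we attach a meromorphic function $Z_V(x)$ of
variables $(x_i)_{i\in J}$. It may be singular at $x=(a_i)$, but in dimension
three its singular part is a sum of functions of one variable each. It
therefore has a well-defined finite part $\FP(V)$, which equals $\St(V)$ when
$V$ is a log-resolution.

\begin{thm}\label{general}
Let $(X,\D)$ be a three-dimensional pair satisfying $(*)$. Then $\FP(V)$ is
the same for all non-resonant dlt models $V$ that are polarized or for which
$K_V+D$ is nef over $X$.
\end{thm}

Some hypothesis on $V$ is needed here. In Section~5 we exhibit a pair with two
non-resonant models, one smooth and the other a normal crossing orbifold, that
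give different stringy Euler numbers. Our results are only a partial answer to
Veys' question: we do not treat smooth resolutions that are not polarized, and
we prove nothing in codimension four or more.

\medskip

Several ingredients of the proof come from earlier work. The idea of
perturbing the log discrepancies is due to Veys \cite{Vey2,Vey3} and to
Borisov and Libgober \cite{BL}, and relative log-minimal models were brought
into the subject in \cite{Vey3}. The minimal model program scaled by an
exceptional divisor, in which every extremal ray is negative on some boundary
component, is studied by Koll\'ar in \cite{Kol2}. The new points are the
separation of variables, which makes the finite part independent of the
direction of perturbation, and the use of a different direction at each step
of the program.

\section{Stringy Classes of Log-Terminal Pairs}

This section collects the facts about the log-terminal case that will be used
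later. Fix a complex variety $X$. Let $K_0(\Var_X)$ be the Grothendieck ring
of varieties over $X$, and let $\L$ be the class of the affine line. We put
$$
\K:=\bigcup_{r\ge1}\Q(\L^{1/r}),\qquad
\RR_X:=K_0(\Var_X)\otimes_{\Z[\L]}\K .
$$
No completion is taken. By additivity, an identity in $\RR_X$ can be checked
on an open covering of $X$. For $\lambda\ne0$ we abbreviate
$$
w(\lambda):=\frac{\L-1}{\L^\lambda-1}.
$$

Let $(V,\Theta)$ be a pair with a morphism $V\to X$, and assume that it is
Kawamata log-terminal (klt), meaning that all its log discrepancies are
positive. Choose a proper birational morphism $g:Y\to V$ with $Y$ smooth, and
a simple normal crossing divisor $E=\sum_{k\in K}E_k$, such that
$$
K_Y+\sum_{k\in K}(1-\lambda_k)E_k=g^*(K_V+\Theta).
$$
For a constructible subset $C\subseteq V$ we set
\begin{equation}\label{klt}
\St(V,\Theta;C):=\sum_{I\subseteq K}[E_I^0\cap g^{-1}(C)]
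\prod_{k\in I}w(\lambda_k)\in\RR_X,
\end{equation}
and we omit $C$ when $C=V$. The next lemma is well known. We recall the
argument because we work without completion.

\begin{lem}\label{indep}
The class~\eqref{klt} does not depend on $(Y,E)$.
\end{lem}

\begin{proof}
Since $w(1)=1$, enlarging $E$ does not change the sum. By Hironaka's theorem
and weak factorization \cite[Theorem~0.3.1]{AKMW}, it remains to consider the
blow-up of a smooth center of codimension $d$ that has normal crossings with
$E$. Let $E_1,\dots,E_m$ be the components containing the center. The new
divisor has log discrepancy $\lambda_0=\lambda_1+\dots+\lambda_m+d-m$. Over
each stratum of the center it is a Zariski locally trivial bundle with fiber
$\P^{d-1}$, on which $E_1,\dots,E_m$ cut out coordinate hyperplanes. Let
$P_I^0$ be the resulting strata of $\P^{d-1}$. Counting on the affine cone,
and using $\L-1+w(\lambda)=\L^\lambda w(\lambda)$, we find
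\begin{align*}
(\L-1)\sum_I[P_I^0]\prod_{k\in I}w(\lambda_k)
&=\L^{d-m}\prod_{k=1}^m\bigl(\L-1+w(\lambda_k)\bigr)-\prod_{k=1}^mw(\lambda_k)\\
&=(\L^{\lambda_0}-1)\prod_{k=1}^mw(\lambda_k).
\end{align*}
Division by $\L^{\lambda_0}-1$ gives the required identity.
\end{proof}

Two pairs that are proper and birational over $X$ are called {\it crepant} if
their log-canonical divisors have the same pull-back to a common resolution.
By Lemma~\ref{indep}, crepant klt pairs have the same class in $\RR_X$. The
lemma also shows that $\St(V,\Theta;C)$ can be computed on any open
neighborhood of $C$. When $C$ is a point, it can be computed on any \'etale
neighborhood.

\begin{lem}\label{toric}
Let $V$ be the affine toric threefold of a simplicial cone $\sigma$ with
primitive generators $e_1,e_2,e_3$ in a lattice $N$. Let $T_1,T_2,T_3$ be the
invariant divisors, and let $p$ be the fixed point. For positive rational
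numbers $x_1,x_2,x_3$ we have
$$
\St\Bigl(V,\sum_j(1-x_j)T_j;\{p\}\Bigr)
=[p]\cdot\frac{(\L-1)^3}{\prod_j(1-\L^{-x_j})}\sum_v\L^{-\sum_jv_jx_j},
$$
where $v=\sum v_je_j$ runs over the points of $N$ with $0<v_j\le1$ for all
$j$.
\end{lem}

\begin{proof}
The toric divisor associated with a primitive vector $v\in\sigma$ has log
discrepancy $\lambda(v)=\sum v_jx_j$. Take a toric resolution. The fiber over
$p$ is the union of the orbits of those cones $\tau$ whose relative interior
$\tau^\circ$ lies in the interior of $\sigma$. The contribution of such an
orbit to~\eqref{klt} is $[p]$ times the rational function with expansion
$(\L-1)^3\sum_{v\in N\cap\tau^\circ}\L^{-\lambda(v)}$. Adding these gives the
same series over all interior lattice points of $\sigma$, and its sum is the
stated expression.
\end{proof}

\section{Zeta Functions of Dlt Models}

In this section and the next, $(X,\D)$ is a pair of dimension three. We use
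\cite{KM,Kol} as references for singularities of pairs.

\begin{defi}
A {\it dlt model} of $(X,\D)$ is a projective birational morphism $f:V\to X$
such that $V$ is normal and $\Q$-factorial and $(V,D)$ is dlt. Here
$D=\sum_{i\in J}D_i$ is the divisor defined in the introduction. The model is
{\it minimal} if $K_V+D$ is $f$-nef.
\end{defi}

Fix a dlt model $V$. For $x=(x_i)\in\Q^J$ put
$$
\Theta(x):=\sum_{i\in J}(1-x_i)D_i .
$$
With $a=(a_i)$, formula~\eqref{discr} reads $K_V+\Theta(a)=f^*(K_X+\D)$. The
log discrepancy of a prime divisor $E$ over $V$ with respect to
$(V,\Theta(x))$ is
\begin{equation}\label{lambda}
\lambda_E(x)=A_{V,D}(E)+\sum_{i\in J}x_i\ord_E(D_i),
\end{equation}
where $A_{V,D}(E)\ge0$ is its log discrepancy with respect to $(V,D)$. If
$A_{V,D}(E)=0$, then the center of $E$ lies in $D$. Hence $\lambda_E(x)>0$
whenever all $x_i$ are positive. We call such vectors $x$ {\it positive}. For
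them, $(V,\Theta(x))$ is klt.

To let $x$ vary continuously, we embed $\K$ in $\C$ by $\L^b\mapsto\exp(b)$.
This is possible because $\exp(1)$ is transcendental, and the induced map
$\RR_X\to\RR_X\otimes_\K\C$ is injective. Choose a log-resolution $g:Y\to V$
of $(V,D)$, with associated divisor $\sum_{k\in K}E_k$. For a constructible
set $C\subseteq V$ define
$$
Z_V(C;x):=\sum_{I\subseteq K}[E_I^0\cap g^{-1}(C)]
\prod_{k\in I}w(\lambda_{E_k}(x)),
\qquad Z_V(x):=Z_V(V;x).
$$
This is a meromorphic function of $x\in\C^J$ with values in a
finite-dimensional subspace of $\RR_X\otimes_\K\C$. It is holomorphic at
positive real points, and
\begin{equation}\label{values}
Z_V(C;x)=\St(V,\Theta(x);C)\quad\text{for positive $x\in\Q^J$.}
\end{equation}
These values determine the function, so it does not depend on $g$.

The following proposition is where the dimension hypothesis is essential.

\begin{prop}[Separation of variables]\label{separation}
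There is a decomposition
$$
Z_V(x)=R(x)+\sum_{i\in J}Z_i(x_i)
$$
with the following properties.
\begin{enumerate}
\item[(a)] $R$ is holomorphic at every $x\in\C^J$ such that $\L^{x_i}\ne1$ for
all $i$.
\item[(b)] Each $Z_i$ is a meromorphic function of one variable, and is
holomorphic along the positive real axis.
\end{enumerate}
\end{prop}

\begin{proof}
The function $Z_V(C;x)$ is additive in $C$. Suppose that $C$ does not meet
$D_j$. Then every $E_k$ that meets $g^{-1}(C)$ has $\ord_{E_k}(D_j)=0$, so
$Z_V(C;x)$ does not depend on $x_j$, by~\eqref{lambda}. Therefore
$Z_V(V\setminus D;x)$ is constant, and
$$
Z_i(x_i):=Z_V(D^0_{\{i\}};x)
$$
satisfies~(b). It remains to show that $Z_V(D_I^0;x)$ has the property in~(a)
when $|I|\ge2$.

Let $U\subseteq V$ be the open set on which $V$ is smooth and $D$ has simple
normal crossings. By~\eqref{values} and Lemma~\ref{indep},
$$
Z_V(D_I^0\cap U;x)=[D_I^0\cap U]\prod_{i\in I}w(x_i),
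$$
which has the required property.

Since $(V,D)$ is dlt, every irreducible component of an intersection of the
$D_i$ is a log-canonical center \cite[Theorem~4.16]{Kol}, and so it meets $U$.
As $\dim V=3$, it follows that $D_I^0\subseteq U$ for $|I|\ge3$, and that
$D_I^0\setminus U$ is finite for $|I|=2$.

Let $p\in D^0_{\{i,j\}}\setminus U$. Both $D_i$ and $D_j$ are $\Q$-Cartier. By
\cite[Theorem~16.15]{K+}, the germ of $(V,D_i+D_j)$ at $p$ is then
analytically isomorphic to a quotient of $\C^3$, with two of its coordinate
planes, by a diagonal action of a finite cyclic group. By Artin approximation
the two germs have a common \'etale neighborhood. Thus $Z_V(\{p\};x)$ is given
by Lemma~\ref{toric}, with the three exponents equal to $x_i$, $x_j$ and $1$.
It is an entire function divided by $(1-\L^{-x_i})(1-\L^{-x_j})$, as required.
\end{proof}

\begin{defi}
Assume that $V$ is non-resonant. Its {\it finite part} is
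$$
\FP(V):=R(a)+\sum_{i\in J}z_i\in\RR_X\otimes_\K\C,
$$
where $R$ and $Z_i$ are the functions constructed above, and $z_i$ is the
constant term of the Laurent expansion of $Z_i$ in powers of $x_i-a_i$.
\end{defi}

If $V$ is a log-resolution, then all the functions involved are holomorphic at
$a$, and $\FP(V)=Z_V(a)=\St(V)$. In general, the finite part can be recovered
from any line joining $a$ to the klt range.

\begin{lem}\label{line}
Let $V$ be non-resonant, and let $b\in\Q^J$ be positive. Then
$t\mapsto Z_V(a+t(b-a))$ is a meromorphic function on $\C$, and the constant
term of its Laurent expansion at $t=0$ is $\FP(V)$.
\end{lem}

\begin{proof}
The restriction to the line is defined because $Z_V$ is holomorphic at $b$. We
treat the summands in Proposition~\ref{separation} separately. Each $a_i$ is
real and nonzero, so $R$ is holomorphic at $a$ and contributes $R(a)$. If
$b_i\ne a_i$, then the substitution $x_i-a_i=t(b_i-a_i)$ preserves the
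constant term of $Z_i$. If $b_i=a_i$, then $a_i>0$, so $Z_i$ is holomorphic at
$a_i$ and contributes $Z_i(a_i)=z_i$.
\end{proof}

\begin{defi}
Two dlt models $V$ and $V'$ of $(X,\D)$ are {\it linked} if there are positive
rational vectors $b$ and $b'$ such that $(V,\Theta(b))$ and $(V',\Theta'(b'))$
are crepant.
\end{defi}

\begin{prop}\label{linked}
If two non-resonant dlt models $V$ and $V'$ are linked, then
$\FP(V)=\FP(V')$.
\end{prop}

\begin{proof}
Put $x(t)=a+t(b-a)$ and $x'(t)=a'+t(b'-a')$. The pairs $(V,\Theta(x(t)))$ and
$(V',\Theta'(x'(t)))$ are crepant for $t=0$, by~\eqref{discr}, and for $t=1$,
by hypothesis. By linearity they are crepant for every rational $t$. For
rational $t$ close to $1$ they are also klt, so
$$
Z_V(x(t))=Z_{V'}(x'(t))
$$
by~\eqref{values} and Lemma~\ref{indep}. Both sides are meromorphic in $t$, so
they coincide. Now compare constant terms at $t=0$ using Lemma~\ref{line}.
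\end{proof}

\section{Links from the Minimal Model Program}

The aim of this section is to join any two polarized models by a chain of
links. We use the log minimal model program for $\Q$-factorial dlt threefolds
that are projective over a variety: extremal contractions and flips exist,
they preserve this class of pairs, and every sequence of flips terminates
\cite{Sho1,Kaw,Sho2,KM}.

A step of the $(K_V+D)$-program over $X$ extracts no divisor and can contract
only $f$-exceptional ones. It therefore takes a dlt model to a dlt model, and
it preserves non-resonance.

\begin{lem}\label{step}
Let $V$ be a dlt model, and let $V\dashrightarrow V'$ be the step of the
$(K_V+D)$-program over $X$ associated with the extremal ray spanned by a curve
$\gamma$. If the step is a flip, assume that $D_j\cdot\gamma<0$ for some
$j\in J$. Then $V$ and $V'$ are linked.
\end{lem}

\begin{proof}
Suppose first that the step is a divisorial contraction $\pi:V\to V'$. Choose
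any positive rational vector $b'$. The contracted divisor is a component of
$D$, so we can write
$$
\pi^*(K_{V'}+\Theta'(b'))=K_V+\Theta(b).
$$
The $b_i$ are log discrepancies of the klt pair $(V',\Theta'(b'))$, hence they
are positive.

Suppose now that the step is a flip $V\to W\leftarrow V'$. Consider the affine
function
$$
x\longmapsto(K_V+\Theta(x))\cdot\gamma
=(K_V+D)\cdot\gamma-\sum_{i\in J}x_i\,(D_i\cdot\gamma).
$$
It has rational coefficients and is negative at small positive vectors. It
tends to $+\infty$ when $x_j$ grows and the other coordinates stay fixed.
Therefore it vanishes at some positive $b\in\Q^J$. By the contraction theorem,
$K_V+\Theta(b)$ is the pull-back of a $\Q$-Cartier divisor on $W$. Both
morphisms to $W$ are small, so the pull-back of this divisor to $V'$ is
$K_{V'}+\Theta'(b)$.
\end{proof}

\begin{prop}\label{to-minimal}
Assume that $X$ is affine. Every polarized non-resonant dlt model is joined to
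a minimal one by a finite chain of links between non-resonant dlt models.
\end{prop}

\begin{proof}
Let $H\ge0$ be supported on $D$, with $-H$ ample over $X$. After replacing $H$
by a multiple, we may assume that $K_V+D-H$ is ample over $X$. Since $X$ is
affine, there is an effective $\Q$-divisor $G\sim_\Q-H$ such that $(V,D+G)$ is
dlt.

Run the $(K_V+D)$-program over $X$ with scaling of $G$ (see
\cite[Lemma~3.1 and Definition~3.2]{Bir}), and keep the same letters for the
transforms of these divisors. At each step there is a number $\tau>0$ such
that the extremal curve $\gamma$ satisfies
$$
(K_V+D)\cdot\gamma<0,\qquad(K_V+D-\tau H)\cdot\gamma=0.
$$
Hence $H\cdot\gamma<0$. The transform of $H$ is still effective and supported
on $D$, so $D_j\cdot\gamma<0$ for some $j$. Thus Lemma~\ref{step} applies at
every step. The program terminates, and since all the varieties are birational
to $X$, it ends with a minimal dlt model.
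\end{proof}

\begin{prop}\label{minimal}
Assume that $(X,\D)$ satisfies $(*)$. Any two non-resonant minimal dlt models
$f:V\to X$ and $f':V'\to X$ are linked.
\end{prop}

\begin{proof}
We first recall why $(V,D)$ and $(V',D')$ are crepant. Let $p:T\to V$ and
$q:T\to V'$ be a common resolution, and put
$$
F:=p^*(K_V+D)-q^*(K_{V'}+D').
$$
Then $-F$ is $p$-nef. The coefficient in $p_*F$ of a prime divisor
$P\subset V$ is $A_{V',D'}(P)-A_{V,D}(P)$. If $P$ is a component of $D$, this
is nonnegative because $A_{V,D}(P)=0$. Otherwise $P$ is the proper transform
of a divisor on $X$ that is not a component of $\D$, and both terms equal $1$.
So $F\ge0$ by the negativity lemma \cite[Lemma~3.39]{KM}. By symmetry, $F=0$.

Let $B$ be as in $(*)$. Its pull-back is supported on $D$, so for a positive
integer $m$ we can define $b\in\Q^J$ by
$$
\sum_ib_iD_i:=mf^*B-\sum_ia_iD_i=f^*(K_X+\D+mB)-(K_V+D).
$$
Define $b'$ on $V'$ in the same way, with the same $m$. Then
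$$
K_V+\Theta(b)=2(K_V+D)-f^*(K_X+\D+mB),
$$
and similarly on $V'$. By the first paragraph, $(V,\Theta(b))$ and
$(V',\Theta'(b'))$ are crepant.

It remains to check that $b$ is positive for large $m$, the argument for $b'$
being the same. Choose $m$ so that $b_i>0$ for every component $D_i$ of
$f^*B$. For the other indices we have $b_i=-a_i\ne0$. If such a $D_i$ is not
exceptional, then its coefficient $1-a_i$ in $\D$ is at least $1$ by $(*)$, so
$b_i\ge0$. Hence $f_*(\sum b_iD_i)$ is effective. Since $-\sum b_iD_i$ is
$f$-nef, the negativity lemma gives $b_i\ge0$ for all $i$. None of the $b_i$
vanishes, so $b$ is positive.
\end{proof}

\section{Stringy Chern Classes}

We now prove the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{general}]
The hypotheses and the finite part are compatible with restriction to open
subsets of $X$, so we may assume that $X$ is affine. By
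Propositions~\ref{to-minimal} and~\ref{minimal}, any two models as in the
statement are joined by a chain of links between non-resonant dlt models. By
Proposition~\ref{linked}, the finite part is constant along the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A non-resonant log-resolution $Y$ is a dlt model with $\FP(Y)=\St(Y)$. Since
$\RR_X$ injects into $\RR_X\otimes_\K\C$, the assertion about $\St(Y)$ follows
from Theorem~\ref{general}.

Fix a point $p\in X$. Sending a variety $W$ over $X$ to the Hodge--Deligne
polynomial $E(W_p;u,u)$ of its fiber, and $\L^{1/r}$ to $u^{2/r}$, defines a
homomorphism $\RR_X\to\bigcup_r\Q(u^{1/r})$. The image of $\St(Y)$ is
$$
\sum_{I\subseteq J}E\bigl(D_I^0\cap f^{-1}(p);u,u\bigr)
\prod_{i\in I}\frac{u^2-1}{u^{2a_i}-1}.
$$
Its limit as $u\to1$ is $\Phi(Y)(p)$. Hence $\Phi(Y)$ is determined by
$\St(Y)$.
\end{proof}

\begin{defi}
Let $(X,\D)$ be a three-dimensional pair that satisfies $(*)$ and admits a
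polarized non-resonant log-resolution $Y$. Its {\it stringy Chern class} is
$$
c_{\st}(X,\D):=c(\Phi(Y))\in A_*(X)_\Q.
$$
\end{defi}

For klt pairs this is the class of \cite{dFLNU,Alu}. If $X$ is proper, the
functoriality of MacPherson's transformation shows that its degree is
$$
\sum_{I\subseteq J}\frac{\chi_c(D_I^0)}{\prod_{i\in I}a_i},
$$
which is Batyrev's expression for the stringy Euler number. Likewise, applying
the Hodge--Deligne polynomial to $\St(Y)$ gives a stringy $E$-function that
does not depend on $Y$.

\begin{proof}[Proof of Corollary~\ref{codim}]
Suppose that the first assertion fails. Then $\Phi(Y)$ and $\Phi(Y')$ differ
at every point of some locally closed subvariety $Z\subset X$ of dimension
$n-3$. We may assume that $X$ is affine. Let $T\subseteq X$ be the
intersection of $n-3$ general hyperplane sections. Then $T$ is a normal
threefold that meets $Z$, and $(T,\D|_T)$ is a pair satisfying $(*)$.

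By Bertini's theorem, $Y_T:=f^{-1}(T)$ is smooth and transversal to all the
strata of $D$. The exceptional components of $D$ restrict to divisors that are
exceptional over $T$, and the others restrict to the proper transforms of the
components of $\D|_T$. By adjunction the log discrepancies are unchanged, and
the restriction of $H$ polarizes $Y_T$. Thus $Y_T$ is a polarized non-resonant
log-resolution of $(T,\D|_T)$, and $\Phi(Y_T)=\Phi(Y)|_T$ by~\eqref{formula}.
The same holds for $Y'$, which contradicts Theorem~\ref{main}.

For the last assertion, note that $c(\Phi(Y))-c(\Phi(Y'))$ is the push-forward
of a class on a closed subset of dimension at most $n-4$.
\end{proof}

\begin{rmk}
Let $\D=0$, and let $V$ be a non-resonant minimal dlt model. The function
$s\mapsto Z_V(sa)$ is the stringy zeta function of Veys \cite{Vey3}. Since all
$a_i$ are nonzero, Proposition~\ref{separation} shows that its constant term
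at $s=1$ is $\FP(V)$. So by Theorem~\ref{general}, Batyrev's formula on any
polarized non-resonant log-resolution of a threefold computes this constant
term, whether or not the resolution dominates the log-canonical model.
\end{rmk}

\section{An Example with Quotient Singularities}

Lemma~\ref{step} excludes flips in which no component of $D$ is negative on
the flipping curve. In this section we show that such a flip can change the
finite part, even if the zeta functions have no pole at $a$.

Fix an integer $k\ge2$. Let $Y$ be the total space of $\O(-1,-k)$ on
$\P^1\times\P^1$, with zero section $E$. Let $Y\to X$ be the contraction of
$E$ to the vertex $o$ of the corresponding affine cone. Let
$\Gamma\subset\P^1\times\P^1$ be the diagonal, let $S_Y\subset Y$ be its
preimage under the bundle projection, and let $S\subset X$ be the image of
$S_Y$. The divisor $K_Y+E$ is linearly equivalent to the pull-back of
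$K_{\P^1\times\P^1}\sim-2\Gamma$. Hence $K_Y+E+2S_Y\sim0$, and $(X,2S)$ is a
pair satisfying $(*)$.

For $j\in\{1,k\}$, let $Y\to V_j$ be the contraction of that ruling of $E$ on
whose fibers $E$ has degree $-j$. Then $V_j\to X$ is a small projective
morphism with fiber $C_j\cong\P^1$ over $o$. Let $S_j\subset V_j$ be the
proper transform of $S$. Along $C_j$, the pair $(V_j,S_j)$ is locally the
product of $\C$ with the quotient of $\C^2$, together with a line through the
origin, by the scalar action of $\mu_j$. Thus $V_1$ is a log-resolution and
$V_k$ is a normal crossing orbifold. Both are non-resonant dlt models, with
$D=S_j$ and $a=-1$. The pull-back of $S_j$ to $Y$ is $S_Y+\frac1jE$, so
$$
S_1\cdot C_1=1-k<0,\qquad S_k\cdot C_k=1-\tfrac1k>0.
$$
Therefore $V_1$ is polarized, while $V_k$ is not.

\begin{prop}
The restriction of $\FP(V_j)$ to the vertex $o$ is $-j\,\L(\L+1)$. In
particular $\FP(V_1)\ne\FP(V_k)$, and the corresponding local stringy Euler
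numbers are $-2$ and $-2k$.
\end{prop}

\begin{proof}
We compute on the log-resolution $Y$ of $(V_j,S_j)$. The log discrepancies
with respect to $(V_j,(1-x)S_j)$ are $\lambda_{S_Y}(x)=x$ and
$\lambda_E(x)=(1+x)/j$. We have $[E\cap S_Y]=\L+1$ and
$[E\setminus S_Y]=\L(\L+1)$. Hence
$$
Z_{V_j}(C_j;x)=(\L+1)\,w\Bigl(\frac{1+x}{j}\Bigr)\bigl(\L+w(x)\bigr)
=\frac{\L^2-1}{\L^x-1}\cdot\frac{\L^{1+x}-1}{\L^{(1+x)/j}-1}.
$$
This function is holomorphic at $x=-1$, where its value is $-j\,\L(\L+1)$.
\end{proof}

The pairs $(V_1,2S_1)$ and $(V_k,2S_k)$ are crepant, and each is a polarized
dlt model of itself. So the example also shows that the invariance under
$K$-equivalence proved in \cite{dFLNU} for log-terminal singularities does not
extend to the finite parts of arbitrary pairs.

\end{document}
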